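\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the meromorphic continuation of the resolvent on manifolds with generalized cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hunsicker, Roidos and Strohmaier proved that on a manifold with an end of the form
$dx^2+x^{-2a}h$, $a>0$, the resolvent of the $p$-form Laplacian continues meromorphically
to the logarithmic cover of the punctured plane, between Gaussian weighted $L^2$-spaces.
We give a short proof of this theorem. The parametrix is the single operator
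$(\Delta+1)^{-1}$ plus an entire family of finite rank, and its error is entire, compact,
and zero at one point. No boundary value problem, model resolvent or large parameter
estimate is needed. The generalized eigenforms and the identities for the scattering
matrix follow from the same construction.
\end{abstract}

\section{Introduction}

Continuing a resolvent across the continuous spectrum is a basic step in scattering theory
on a non-compact manifold. For surfaces with hyperbolic cusps the problem is closely tied
to the continuation of Eisenstein series, and it has been approached through integral
equations \cite{Fa}, through auxiliary operators with compact resolvent \cite{LP,CdV}, and
through soft Fredholm arguments going back to Selberg \cite{BL}. For more general ends the
usual method is to glue a parametrix together from the resolvents of model problems, as in
\cite{SZ,Mu,MS}.

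This paper concerns cusps that shrink at a polynomial rate. Let $(N,h)$ be a closed oriented
Riemannian manifold of dimension $n-1$ and let $a>0$. A \emph{manifold with generalized cusp}
is an oriented Riemannian manifold
\[
 M=M_0\cup_N Z,\qquad Z=[1,\infty)\times N,\qquad g|_Z=dx^2+x^{-2a}h,
\]
where $M_0$ is compact with boundary $N$. We write $\Delta=d\delta+\delta d$ for the
Laplacian on $p$-forms and $L^2$ for $L^2(M,\wedge^pT^*M)$. As $M$ is complete, $\Delta$ is
essentially self-adjoint on compactly supported smooth forms \cite{Ch}. Its domain is
therefore $\{u\in L^2\mid \Delta u\in L^2\}$. The spectral parameter is $\e^z$, so the
$z$-plane is the logarithmic cover and the physical sheet is
$\Sigma=\{z\mid 0<\Im z<2\pi\}$. We extend $x$ by $1$ to $M_0$ and put
$H_\pm=\e^{\mp x^2/2}L^2$. Any other positive continuous extension of the weight gives
equivalent norms.

The essential spectrum of $\Delta$ was determined by Antoci \cite{An} and studied further by
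Gol\'enia and Moroianu \cite{GM}. The main result of Hunsicker, Roidos and Strohmaier is the
following \cite[Theorem 1.1]{HRS}.

\begin{theorem}\label{main}
For every $a>0$ and every degree $p$, the resolvent $(\Delta-\e^z)^{-1}$, $z\in\Sigma$,
extends to a meromorphic function $R_z$ on $\C$ with values in $\cL(H_+,H_-)$. At each pole,
all Laurent coefficients of negative order have finite rank.
\end{theorem}

The proof in \cite{HRS}, like the variant for surfaces in \cite{Ro}, uses gluing. It analyses
the Dirichlet problem on the cusp, continues its resolvent by an explicit kernel, and patches
this to an interior resolvent with nested cutoffs. The error term has poles of its own, and
an estimate at large spectral parameter is needed before it can be inverted.

The proof given here has none of these steps. We show that on a suitable weighted space the
operator $(\Delta+1)^{-1}$ is compact up to a term $\Phi_{\ii\pi}\ell$ of finite rank. Here
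$\Phi_z$ is the outgoing Hankel solution on the cusp, cut off near $M_0$, and $\ell$ reads
off its coefficient. Letting $z$ vary in this one term gives the parametrix
\begin{equation}\label{intro}
 Q_z=(\Delta+1)^{-1}+(\Phi_z-\Phi_{\ii\pi})\,\ell .
\end{equation}
It is entire, its error is compact, and at $z=\ii\pi$ it is the exact inverse. The analytic
Fredholm theorem then finishes the proof.

Several ingredients are classical. The closest precedent is Faddeev's method for hyperbolic
cusps \cite{Fa}, which also starts from the resolvent at one fixed point and splits off a
one-dimensional part; it yields a continuation to a strip. Compactness away from the zero
mode is the mechanism of Lax and Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}.
Writing a one-dimensional Green's operator as a Volterra operator plus an operator of finite
rank is standard, see \cite{GeM}. So is adjoining finitely many outgoing waves to a space of
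decaying functions, see \cite{NP} and, for Eisenstein series, \cite{BL}. What we add is the
parametrix \eqref{intro}, together with the observation that the Gaussian weight makes the
Volterra part compact. This is why one parametrix works on all sheets at once.

Section 2 computes $\Delta$ on the cusp, and Section 3.1 proves Theorem \ref{main}. The rest
of the paper derives the two companion results of \cite{HRS}. Let $\cH^j(N)$ be the space of
harmonic $j$-forms on $N$, let $k_j^2$ be the least positive eigenvalue of the Laplacian on
$j$-forms of $N$ (with $k_j>0$, and $k_j=\infty$ if there is none), and put
\[
 b_j=\tfrac12\big(a(n-2j-1)+1\big).
\]
Section 3.2 constructs the generalized eigenforms.

\begin{theorem}\label{eigen}
For $(\theta,\tilde\theta)\in\cH^p(N)\oplus\cH^{p-1}(N)$ there is a family
$E_z(\theta,\tilde\theta)$ of smooth $p$-forms on $M$, meromorphic in $z\in\C$, such that
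$(\Delta-\e^z)E_z(\theta,\tilde\theta)=0$ and, on the cusp,
\begin{align*}
 E_z(\theta,\tilde\theta)={}&x^{b_p}\Big(\mathrm H^{(2)}_{b_p}(\e^{z/2}x)\,\theta
   +\mathrm H^{(1)}_{b_p}(\e^{z/2}x)\,C_{p,z}\theta\Big)\\
 &+dx\wedge x^{b_{p-1}}\Big(\mathrm H^{(2)}_{b_{p-1}-1}(\e^{z/2}x)\,\tilde\theta
   +\mathrm H^{(1)}_{b_{p-1}-1}(\e^{z/2}x)\,C_{p-1,z}\tilde\theta\Big)+\Psi_z .
\end{align*}
Here $C_{j,z}\in\mathrm{End}(\cH^j(N))$ is meromorphic in $z$. Away from the poles, uniformly
on $N$,
\begin{equation}\label{tail}
 \Psi_z=O\big(\e^{-\kappa x^{a+1}/(a+1)}\big)\quad\text{for every }\kappa<k,
\end{equation}
where $k=k_p$ if $\tilde\theta=0$, $k=k_{p-1}$ if $\theta=0$, and $k=\min(k_p,k_{p-1})$
otherwise. These properties determine $E_z$, $C_{p,z}$ and $\Psi_z$.
\end{theorem}

Powers of $x$ are immaterial in \eqref{tail}. In \cite[Theorem 1.2]{HRS} the rate is printed
as $k_p$ for all $(\theta,\tilde\theta)$. However, the normal part of a $p$-form has degree
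$p-1$ on $N$, and for $p=n$ there are no $p$-forms on $N$ at all, so we read the constant
there as $\min(k_p,k_{p-1})$. We obtain the printed rate when $\tilde\theta=0$ or
$k_{p-1}\ge k_p$, and do not claim it otherwise. Theorem \ref{main} is not affected by this
point.

Section 4 proves the identities of \cite[Theorem 1.3]{HRS} for the scattering matrix
$C_{p,z}$.

\begin{theorem}\label{scat}
For $0\le p\le n-1$ the following identities of meromorphic functions hold:
\begin{gather*}
 C_{p,\bar z}^*\,C_{p,z}=I,\qquad \bar C_{p,\bar z}\,C_{p,z}=I,\qquad
 *_NC_{p,z}=\e^{2\pi\ii b_p}\,C_{n-p-1,z}\,*_N,\\
 \big((1+\e^{2\pi\ii b_p})I-C_{p,z}\big)\,C_{p,z-2\pi\ii}=\e^{2\pi\ii b_p}I .
\end{gather*}
\end{theorem}

\section{Geometry and the Laplacian on the generalized cusp}

Let $\Gamma$ act on $j$-forms of $N$ as multiplication by $b_j-\frac12$. We represent a
$p$-form on $Z$ by the pair $(\alpha,\beta)$ defined by
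\[
 \omega=x^\Gamma\alpha(x)+dx\wedge x^\Gamma\beta(x).
\]
This identifies the square integrable $p$-forms on $Z$ isometrically with
$L^2([1,\infty),dx;\cK)$, where $\cK=L^2\Omega^p(N)\oplus L^2\Omega^{p-1}(N)$. Put
$A=\partial_x+\Gamma/x$ and $A^*=-\partial_x+\Gamma/x$. Since $[\Gamma,d_N]=-a\,d_N$, the
exterior derivative and its formal adjoint are
\begin{equation}\label{dd}
 d=\begin{pmatrix}x^ad_N&0\\ A&-x^ad_N\end{pmatrix},\qquad
 \delta=\begin{pmatrix}x^a\delta_N&A^*\\0&-x^a\delta_N\end{pmatrix}.
\end{equation}
We have $[A,x^ad_N]=0$ and $[A,x^a\delta_N]=2ax^{a-1}\delta_N$. Squaring $d+\delta$ therefore
gives
\begin{equation}\label{lap}
 \Delta=-\partial_x^2+W(x),\qquad
 W(x)=x^{2a}\Delta_N+2ax^{a-1}B+\frac{\nu^2-\frac14}{x^2},
\end{equation}
with $B(\alpha,\beta)=(d_N\beta,\delta_N\alpha)$ and $\nu=\mathrm{diag}(b_p,\,b_{p-1}-1)$.

Let $\cK_\mu\subset\cK$, $\mu\ge0$, be the finite dimensional eigenspace of $\Delta_N$ with
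eigenvalue $\mu^2$. The symmetric operator $W(x)$ preserves $\cK_\mu$, and $\|B\|\le\mu$
there. The positive $\mu$ are bounded away from zero, so as $x\to\infty$,
\begin{equation}\label{grow}
 W(x)\ge(1-o(1))\,\mu^2x^{2a}\quad\text{on }\cK_\mu,\quad\text{uniformly in }\mu>0 .
\end{equation}

On $\cH:=\cK_0=\cH^p(N)\oplus\cH^{p-1}(N)$ the Laplacian is the ordinary differential operator
$L=-\partial_x^2+(\nu^2-\frac14)x^{-2}$. The solutions of $(L-\e^z)v=0$ are
$v=\varphi_z^-\xi+\varphi_z^+\eta$ with $\xi,\eta\in\cH$, where
\[
 \varphi_z^+(x)=\sqrt x\,\mathrm H^{(1)}_\nu(\e^{z/2}x),\qquad
 \varphi_z^-(x)=\sqrt x\,\mathrm H^{(2)}_\nu(\e^{z/2}x)
\]
are diagonal matrices, entire in $z$. For $z\in\Sigma$, such a solution is square integrable
if and only if $\xi=0$ (see the Appendix). The potential of $L$ is bounded on $[1,\infty)$, so
by Gronwall's inequality every solution satisfies
\begin{equation}\label{gron}
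 |v(x)|+|v'(x)|\le C\e^{C|x-t|}\big(|v(t)|+|v'(t)|\big),\qquad x,t\ge1,
\end{equation}
with $C$ locally uniform in $z$.

\section{The resolvent and the generalized eigenforms}

For a form $u$ on $M$, let $Pu$ be zero on $M_0$ and the projection of $u(x)$ to $\cH$ on
$Z$, and let $P^\perp=I-P$. Then $P$ is an orthogonal projection in $L^2$. It commutes with
functions of $x$, and in the interior of $Z$ it commutes with $d$, $\delta$ and $\Delta$.
We put the Gaussian weight on the range of $P$ only:
\[
 X_\pm=P^\perp L^2\oplus\e^{\mp x^2/2}PL^2 .
\]
The inclusions $H_+\subset X_+\subset L^2\subset X_-\subset H_-$ are continuous, so it
suffices to continue the resolvent with values in $\cL(X_+,X_-)$. Fix a smooth
$\chi:\mathbb R\to[0,1]$ with $\chi(x)=0$ for $x\le\frac32$ and $\chi(x)=1$ for $x\ge2$, and
define $\Phi_z\xi=\chi\varphi_z^+\xi$ for $\xi\in\cH$. This is a smooth form on $M$.

\subsection{Meromorphic continuation of the resolvent}

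Write $R=(\Delta+1)^{-1}$ for the resolvent at $z=\ii\pi$.

\begin{lemma}\label{perp}
The operator $P^\perp R$ is compact on $L^2$.
\end{lemma}

\begin{proof}
Let $\rho=\chi(x-r)$ with $r$ large. For $u$ smooth and compactly supported put $w=P^\perp u$.
Integration by parts in \eqref{lap}, followed by \eqref{grow}, gives
\[
 \Re\langle\Delta u,\rho^2w\rangle
 =\|(\rho w)'\|^2-\|\rho'w\|^2+\langle W\rho w,\rho w\rangle
 \ge c\,r^{2a}\|\rho w\|^2-C\|u\|^2 ,
\]
with $c>0$ and $C$ independent of $r$ and $u$. Hence
$c\,r^{2a}\|\rho P^\perp u\|^2\le\|\Delta u\|\,\|u\|+C\|u\|^2$. This extends by density to the
domain of $\Delta$, so $\|\rho P^\perp R\|=O(r^{-a})$. On the other hand
$(1-\rho)P^\perp R=P^\perp(1-\rho)R$ is compact, by elliptic regularity and Rellich's theorem.
Thus $P^\perp R$ is a norm limit of compact operators.
\end{proof}

\begin{lemma}\label{key}
There is a bounded linear map $\ell:X_+\to\cH$ such that $K=R-\Phi_{\ii\pi}\ell$ is a compact
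operator from $X_+$ to itself.
\end{lemma}

\begin{proof}
Let $G(\cdot,t)$ be the matrix solution of $(L+1)G=0$ with $G=0$ and $\partial_xG=I$ at
$x=t$. By \eqref{gron}, $|\partial_xG(x,t)|\le C\e^{Cs}$ and hence $|G(x,t)|\le Cs\,\e^{Cs}$,
where $s=t-x\ge0$. For $v\in PX_+$ the integral
\[
 (Vv)(x)=\int_x^\infty G(x,t)\,v(t)\,dt
\]
therefore converges, and differentiating twice gives $(L+1)Vv=v$. The operator $V$ is
Hilbert--Schmidt on $PX_+$, because
\begin{align*}
 \iint_{1\le x\le t}\e^{x^2-t^2}|G(x,t)|^2\,dx\,dt
 &\le C^2\int_0^\infty s^2\e^{2Cs-s^2}\int_1^\infty\e^{-2xs}\,dx\,ds\\
 &\le \frac{C^2}{2}\int_0^\infty s\,\e^{2Cs-s^2}\,ds<\infty .
\end{align*}
For $f\in X_+$ we also have $(L+1)PRf=Pf$ on $(1,\infty)$. So $PRf-VPf$ is a square
integrable solution of the homogeneous equation, and equals $\varphi^+_{\ii\pi}\,\ell f$ for a
unique $\ell f\in\cH$. The map $\ell$ is bounded, since $PR-VP$ is bounded from $X_+$ to $L^2$
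and $\|\varphi_{\ii\pi}^+\xi\|$ is a norm on $\cH$. Now
\[
 K=P^\perp R+VP+(1-\chi)\varphi^+_{\ii\pi}\,\ell ,
\]
where the last two terms are zero on $M_0$. The first term is compact on $X_+$ by Lemma
\ref{perp}, the second is Hilbert--Schmidt, and the third has finite rank.
\end{proof}

We use the analytic Fredholm theorem in the following form \cite[Theorem C.8]{DZ}. If $T_z$ is
an entire family of compact operators on a Hilbert space and $I+T_z$ is invertible for some
$z$, then $(I+T_z)^{-1}$ is meromorphic on $\C$ and its Laurent coefficients of negative order
have finite rank.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gron}, $|\varphi_z^+(x)|\le C\e^{Cx}$ locally uniformly in $z$, so $\Phi_z$ is entire
with values in $\cL(\cH,X_-)$. The family
\[
 F_z=(\Delta-\e^z)\Phi_z=-2\chi'(\varphi_z^+)'-\chi''\varphi_z^+
\]
is supported in $x\le2$, so it is entire with values in $\cL(\cH,X_+)$. Put
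$Q_z=K+\Phi_z\ell$, which is \eqref{intro}. Since $(\Delta+1)K=I-F_{\ii\pi}\ell$, we have in
the sense of distributions
\begin{equation}\label{param}
 (\Delta-\e^z)Q_z=I+T_z,\qquad T_z=(F_z-F_{\ii\pi})\,\ell-(1+\e^z)K .
\end{equation}
By Lemma \ref{key}, $T_z$ is an entire family of compact operators on $X_+$, and
$T_{\ii\pi}=0$. Hence
\[
 R_z=Q_z(I+T_z)^{-1}
\]
is meromorphic on $\C$ with values in $\cL(X_+,X_-)$, its Laurent coefficients of negative
order have finite rank, and $(\Delta-\e^z)R_z=I$. For $z\in\Sigma$ the range of $Q_z$ lies in
$L^2$, and so by \eqref{param} in the domain of $\Delta$. Therefore $R_z=(\Delta-\e^z)^{-1}$
on $\Sigma$.
\end{proof}

\subsection{Generalized eigenforms}

Call a meromorphic family $u_z$, $z\in\C$, of smooth forms on $M$ \emph{admissible} if
$(\Delta-\e^z)u_z=0$ and $P^\perp u_z\in L^2$ away from the poles. On the cusp we then have
\[
 Pu_z=\varphi_z^-\xi_z+\varphi_z^+\eta_z .
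\]
We call $\xi_z$ the incoming and $\eta_z$ the outgoing coefficient. Both are meromorphic, as
they are constant multiples of Wronskians of $Pu_z$ with $\varphi_z^\pm$. The form
$u_z-\chi Pu_z$ and its Laplacian are square integrable, so
\begin{equation}\label{dom}
 u_z-\chi Pu_z\in\operatorname{Dom}\Delta .
\end{equation}
In particular $d$ and $\delta$ of this form lie in $L^2$. It follows that $du_z$ and
$\delta u_z$ are again admissible.

\begin{lemma}\label{uniq}
For every meromorphic $\cH$-valued function $\xi_z$ there is exactly one admissible family
with incoming coefficient $\xi_z$.
\end{lemma}

\begin{proof}
The form $(\Delta-\e^z)\chi\varphi_z^-\xi_z$ has compact support, so we may set
\[
 u_z=\chi\varphi_z^-\xi_z-R_z(\Delta-\e^z)\chi\varphi_z^-\xi_z .
\]
This family is meromorphic in $X_-$ and solves $(\Delta-\e^z)u_z=0$. By elliptic regularity it
is meromorphic with values in smooth forms, and it is admissible by the definition of $X_-$.
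For $z\in\Sigma$ its second term is in $L^2$. So the incoming coefficient is $\xi_z$ on
$\Sigma$, and hence everywhere. An admissible family with incoming coefficient zero consists,
for $z\in\Sigma$, of $L^2$-eigenforms with eigenvalue outside $[0,\infty)$. It therefore
vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Let $E_z(\theta,\tilde\theta)$ be the admissible family with constant incoming coefficient
$(\theta,\tilde\theta)$. Let $(\eta,\tilde\eta)$ be its outgoing coefficient, and let
$\Psi_z=P^\perp E_z$ on $Z$. By \eqref{dd}, \eqref{rec} and Lemma \ref{uniq},
\begin{equation}\label{dE}
 dE_z(\theta,\tilde\theta)=\e^{z/2}E_z(0,\theta),\qquad
 \delta E_z(\theta,\tilde\theta)=\e^{z/2}E_z(\tilde\theta,0),
\end{equation}
where the right-hand sides have degrees $p+1$ and $p-1$. Comparing outgoing coefficients, we
see that $E_z(0,\theta)$ has outgoing coefficient $(0,\eta)$ and $E_z(\tilde\theta,0)$ has
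outgoing coefficient $(\tilde\eta,0)$. The first statement shows that $\eta$ depends only on
$\theta$, and we define $C_{p,z}\theta=\eta$. The second then says that
$\tilde\eta=C_{p-1,z}\tilde\theta$. This is the required expansion.

For the tail estimate fix a regular $z$, and let $\Psi_\mu=(\alpha_\mu,\beta_\mu)$, $\mu>0$, be
the components of $\Psi_z$ in $\cK_\mu$. First, $\Psi_\mu=0$ for $\mu<k$. This is clear for
$k=\min(k_p,k_{p-1})$. If $\tilde\theta=0$, then $E_z$ is coclosed by \eqref{dE}, so
$\delta_N\beta_\mu=0$ by \eqref{dd}. For $\mu<k_p$ the $p$-forms $\alpha_\mu$ and
$d_N\beta_\mu$ vanish, and hence so does $\beta_\mu$. If $\theta=0$, then $E_z$ is closed, so
$d_N\alpha_\mu=0$. For $\mu<k_{p-1}$ the $(p-1)$-forms $\beta_\mu$ and $\delta_N\alpha_\mu$
vanish, and hence so does $\alpha_\mu$.

Now let $0<\kappa<k$. By \eqref{grow} there is an $x_0>1$ such that
$W(x)-\Re\e^z\ge\kappa^2x^{2a}$ on $\cK_\mu$ for all $x\ge x_0$ and all $\mu\ge k$. Put
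$y=\|\Psi_\mu(x)\|$. Wherever $y>0$ and $x\ge x_0$,
\[
 yy''=\|\Psi_\mu'\|^2-(y')^2+\Re\langle(W-\e^z)\Psi_\mu,\Psi_\mu\rangle\ge\kappa^2x^{2a}y^2 .
\]
The function $m(x)=\exp\big(-\kappa(x^{a+1}-x_0^{a+1})/(a+1)\big)$ satisfies
$m''\le\kappa^2x^{2a}m$. So $y-y(x_0)m$ vanishes at $x_0$ and is convex wherever it is
positive. If it were positive at some point beyond $x_0$, it would increase from there on,
contradicting $y\in L^2$. Hence $y\le y(x_0)m$ for $x\ge x_0$. Multiplying by $\mu^{2j}$ and
summing squares gives
\[
 \|\Delta_N^j\Psi_z(x)\|\le m(x)\,\|\Delta_N^j\Psi_z(x_0)\|\qquad(j\ge0).
\]
The Sobolev embedding on $N$ now yields \eqref{tail}, since powers of $x$ are absorbed by
decreasing $\kappa$.

Finally, any family with the properties in the theorem is admissible. For such a family
$P\Psi_z$ solves $(L-\e^z)v=0$ and decays faster than any exponential. By \eqref{asy} it
vanishes for $z\in\Sigma$, and hence for all $z$. Uniqueness follows from Lemma \ref{uniq}.
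\end{proof}

\section{Properties of the stationary scattering matrix}

\begin{proof}[Proof of Theorem \ref{scat}]
Write $b=b_p$, $C_z=C_{p,z}$ and $E_z=E_z(\theta,0)$.

Let $z$ be real and regular, and put $v=PE_z$ and $u=E_z-\chi v$. Then
$(\Delta-\e^z)u=2\chi'v'+\chi''v$, and $u\in\operatorname{Dom}\Delta$ by \eqref{dom}. By
\eqref{wr} and \eqref{conj}, $\Im\langle v'(x),v(x)\rangle$ is the constant
$\frac2\pi(\|C_z\theta\|^2-\|\theta\|^2)$. As $\Delta$ is symmetric,
\[
 0=\Im\langle(\Delta-\e^z)u,u\rangle
  =\int_1^\infty2\chi'(1-\chi)\,\Im\langle v',v\rangle\,dx
  =\frac2\pi\big(\|C_z\theta\|^2-\|\theta\|^2\big).
\]
So $C_z$ is unitary for real $z$, and $C_{\bar z}^*C_z=I$ by continuation.

By Lemma \ref{uniq}, the outgoing coefficient of any admissible $q$-form is obtained by
applying $\mathrm{diag}(C_{q,z},C_{q-1,z})$ to its incoming coefficient. We apply this to three
admissible families, listing in each case only the non-zero component.

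By \eqref{conj}, the family $\overline{E_{\bar z}}$ has incoming coefficient
$\overline{C_{\bar z}\theta}$ and outgoing coefficient $\bar\theta$. Hence
$C_z\bar C_{\bar z}=I$, or equivalently $\bar C_{\bar z}C_z=I$.

By \eqref{mono}, the family $E_{z-2\pi\ii}$ has incoming coefficient
$\e^{-\ii\pi b}C_{z-2\pi\ii}\theta$ and outgoing coefficient
$2\cos(\pi b)\,C_{z-2\pi\ii}\theta-\e^{\ii\pi b}\theta$. Hence
\[
 C_zC_{z-2\pi\ii}=(1+\e^{2\pi\ii b})\,C_{z-2\pi\ii}-\e^{2\pi\ii b}I ,
\]
which is the functional equation.

The Hodge star of $M$ commutes with $\Delta$ and $P$. Up to a fixed sign it sends
$(\alpha,0)$ to $(0,*_N\alpha)$, and $b_{n-p-1}-1=-b$. By \eqref{conj}, the family $*E_z$
therefore has, up to that sign, incoming coefficient $\e^{\ii\pi b}*_N\theta$ and outgoing
coefficient $\e^{-\ii\pi b}*_NC_z\theta$. Hence
$*_NC_{p,z}=\e^{2\pi\ii b}C_{n-p-1,z}\,*_N$.
\end{proof}

\section{Outlook}

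In \eqref{param} all the branching in $z$ sits in the term $F_z\ell$, whose rank is at most
$\dim\cH^p(N)+\dim\cH^{p-1}(N)$. This may be a convenient starting point for the
Hahn-meromorphic description of the resolvent at zero energy \cite{HRS,MS}, which we have not
treated. It would also be interesting to know whether the Hilbert--Schmidt estimate in Lemma
\ref{key} can be used to count the poles on a given sheet.

\section{Appendix}

We collect the facts used about Hankel functions; see
\cite[\S\S10.4--10.6, 10.11, 10.13, 10.17]{DLMF}. For real $b$ let
$\varphi^+_{b,z}=\sqrt x\,\mathrm H_b^{(1)}(\e^{z/2}x)$ and
$\varphi^-_{b,z}=\sqrt x\,\mathrm H_b^{(2)}(\e^{z/2}x)$, where $\arg\e^{z/2}=\frac12\Im z$.
These functions are entire in $z$ and solve $-v''+(b^2-\frac14)x^{-2}v=\e^zv$, with Wronskian
\begin{equation}\label{wr}
 \varphi^-_{b,z}(\varphi^+_{b,z})'-(\varphi^-_{b,z})'\varphi^+_{b,z}=4\ii/\pi .
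\end{equation}
For $z\in\Sigma$ we have $\Im\e^{z/2}>0$, and there are constants $c^\pm_{b,z}\ne0$ with
\begin{equation}\label{asy}
 \varphi^\pm_{b,z}(x)\sim c^\pm_{b,z}\exp(\pm\ii\e^{z/2}x)\qquad(x\to\infty).
\end{equation}
Thus $\varphi^+_{b,z}$ decays exponentially and $\varphi^-_{b,z}$ grows exponentially. The proof
of Theorem \ref{main} needs nothing further. Sections 3.2 and 4 also use the identities
\begin{gather}
 \Big(\partial_x+\frac{b-\frac12}{x}\Big)\varphi^\pm_{b,z}=\e^{z/2}\varphi^\pm_{b-1,z},\qquad
 \Big(-\partial_x+\frac{b-\frac12}{x}\Big)\varphi^\pm_{b-1,z}=\e^{z/2}\varphi^\pm_{b,z},
 \label{rec}\\
 \overline{\varphi^\pm_{b,z}}=\varphi^\mp_{b,\bar z},\qquad
 \varphi^\pm_{-b,z}=\e^{\pm\ii\pi b}\varphi^\pm_{b,z},\label{conj}\\
 \varphi^-_{b,z-2\pi\ii}=-\e^{\ii\pi b}\varphi^+_{b,z},\qquad
 \varphi^+_{b,z-2\pi\ii}=\e^{-\ii\pi b}\varphi^-_{b,z}+2\cos(\pi b)\,\varphi^+_{b,z}.
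 \label{mono}
\end{gather}

\end{document}
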